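\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\ac}{\overset{*}{\hookrightarrow}}

\begin{document}

\title{Uniform compactness of higher-order Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46E35, 46E30, 47B06}
\keywords{Compactness, Sobolev space, rearrangement-invariant space,
isoperimetric function, entropy numbers, Maz'ya domain, Gauss space.}

\begin{abstract}
Slav\'{\i}kov\'a proved that the Sobolev space $V^mX(\Omega,\nu)$ is compactly
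embedded into $Y(\Omega,\nu)$ whenever a one-dimensional operator, built from a
lower bound $I$ for the isoperimetric function, is compact. We ask when this
compactness is uniform over all such measure spaces in all dimensions. We give a
necessary and sufficient condition for all rearrangement-invariant spaces $X$
and $Y$ if $m=1$, and for every $m$ if $X\hookrightarrow L^2$. In the latter
case the threshold is exactly Gaussian isoperimetry. On the Maz'ya class
$\J_\alpha$, $\alpha<1$, we prove that the entropy numbers of every compact
embedding $V^mL^p\to L^q$ of the class are $O(k^{-m(1-\alpha)})$, and that this
order is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

An isoperimetric inequality yields Sobolev inequalities whose constants do not
see the domain in any other way. This principle is due to Maz'ya \cite{M}.
Cianchi, Pick and Slav\'{\i}kov\'a \cite{CPS} extended it to derivatives of any
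order and to rearrangement-invariant norms, and Slav\'{\i}kov\'a \cite{S} found
its counterpart for compact embeddings. Let $\nu$ be a probability measure on a
domain $\Omega\subseteq\R^n$, let $I$ be a nondecreasing lower bound for the
isoperimetric function of $(\Omega,\nu)$, and put
\begin{equation}\label{E:H}
H^m_If(t)=\frac1{(m-1)!}\int_t^1\frac{|f(s)|}{I(s)}
\left(\int_t^s\frac{dr}{I(r)}\right)^{m-1}ds,\qquad t\in(0,1).
\end{equation}
The main theorem of \cite{S} says that if $H^m_I$ is compact from $X(0,1)$ into
$Y(0,1)$, then the embedding $V^mX(\Omega,\nu)\to Y(\Omega,\nu)$ is compact. The
converse is proved there for John domains, Maz'ya classes and product
probability spaces.

The proof in \cite{S} applies Rellich's theorem on countably many balls inside
$\Omega$. It therefore depends on the dimension and on the local structure of
$(\Omega,\nu)$, and it gives no estimate of the compactness. In the present paper
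we study whether such an estimate follows from $I$ alone. We call the embedding
\emph{uniformly compact} if its entropy numbers tend to zero uniformly over all
$(\Omega,\nu)$, of all dimensions, which obey the isoperimetric bound $I$.

Our main result, Theorem~\ref{T:main}, shows that the hypothesis of \cite{S}
gives uniform compactness unless $I$ is \emph{dominated}, in a sense expressed by
the $K$-functional of the couple $(L^1,L^2)$. The exception is exact for $m=1$
and arbitrary $X$, $Y$, and also for arbitrary $m$, $Y$ when
$X\hookrightarrow L^2$. In the second case the embedding is uniformly compact if
and only if $H^m_I$ is compact and
\[
\limsup_{t\to0_+}\frac{I(t)}{t\sqrt{\log(1/t)}}=\infty .
\]
If the same holds without the square root, then compactness of $H^m_I$ gives
uniform compactness for all $m$, $X$ and $Y$. No regularity of $I$ is required.

We then determine the rate on the Maz'ya classes $\J_\alpha$, where
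$I(t)\approx t^\alpha$ and $\alpha<1$. In the whole range of exponents in which
\cite{S} gives compactness of $V^mL^p(\Omega)\to L^q(\Omega)$, the largest
possible order of the $k$-th entropy number is $k^{-m(1-\alpha)}$
(Theorems~\ref{T:rate} and~\ref{T:lorentz}).

Let us compare this with earlier work. On a cube the order is $k^{-m/n}$, by
Birman and Solomyak \cite{BiS}; see also \cite{ET}. Vasil'eva extended this to
John domains. For H\"older domains Besov obtained the bound $k^{-m(1-\alpha)}$,
with $\alpha$ the isoperimetric exponent of the H\"older class, and Vasil'eva
\cite{V} recently improved it; the introduction of \cite{V} surveys these
results. They rest on explicit decompositions of the domain, which an
isoperimetric inequality does not provide. We show that Besov's exponent is valid
on the entire Maz'ya class, where it cannot be improved. On H\"older domains the
bounds of \cite{V} remain stronger. In the Hilbertian case $m=1$, $X=Y=L^2$,
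uniform estimates, including the rate $k^{-(1-\alpha)}$, follow classically from
ultracontractivity of the heat semigroup \cite{D}. That method needs a stronger
condition on $I$ than the one displayed above. Qualitative criteria for
discreteness of the spectrum are given in \cite{W}.

The paper is organized as follows. Section~\ref{S:sobolev} fixes the notation and
recalls what we need from \cite{CPS} and \cite{S}. Section~\ref{S:dominated}
introduces domination. The main theorem is stated and proved in
Section~\ref{S:main}. Section~\ref{S:mazya} deals with the Maz'ya classes, and
Section~\ref{S:examples} specializes the results to Lebesgue and Lorentz spaces.

\section{Rearrangement-invariant spaces and Sobolev spaces}\label{S:sobolev}

We follow \cite{BS} for rearrangement-invariant spaces, and use the same letter
for such a space over $(0,1)$ and over any nonatomic probability space. The
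nonincreasing rearrangement of $f$ is $f^*$, and we write $\|\cdot\|_p$ for the
norm of $L^p$. The fundamental function $\varphi_X(t)=\|\chi_{(0,t)}\|_X$ is
quasiconcave, and
\begin{equation}\label{E:holder}
\int_0^tf^*(s)\,ds\le\frac{t}{\varphi_X(t)}\|f\|_X .
\end{equation}
The almost-compact embedding $X\ac Y$ means that
$\sup_{\|f\|_X\le1}\|\chi_{(0,a)}f^*\|_Y\to0$ as $a\to0_+$.

The \emph{entropy number} $e_k(T)$ of an operator $T$ is the infimum of those
$\varepsilon$ for which $2^{k-1}$ balls of radius $\varepsilon$ cover the image of
the unit ball. It is infinite if $T$ is not bounded. Recall that
$e_{k+l-1}(ST)\le e_k(S)e_l(T)$, see \cite{ET}. A set is
\emph{$\varepsilon$-separated} if its points are at mutual distance at least
$\varepsilon$.

As in \cite{S}, $\Omega\subseteq\R^n$ is a domain and $d\nu=\omega\,dx$ is a
probability measure on it. The density $\omega$ is a Borel function, essentially
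bounded away from zero near almost every point. The perimeter of
$E\subseteq\Omega$ is
$P_\nu(E)=\int_{\Omega\cap\partial^ME}\omega\,d\mathcal H^{n-1}$, where
$\partial^ME$ is the essential boundary.

A function $I:(0,1]\to(0,\infty)$ is \emph{admissible} if it is nondecreasing and
$\inf I(t)/t>0$. We put $I(0)=0$. Let $\C(I)$ be the class of all $(\Omega,\nu)$,
of all dimensions, such that
\[
P_\nu(E)\ge I(\nu(E))\qquad\text{whenever }\nu(E)\le1/2 .
\]
A triplet $(\Omega,\nu,I)$ is compatible in the sense of \cite{S} exactly when
$(\Omega,\nu)\in\C(cI(c\,\cdot))$ for some $c\in(0,1]$. Replacing $I$ by
$cI(c\,\cdot)$ affects none of the conditions on $I$ below, since dilations are
bounded on rearrangement-invariant spaces. Note also that dilating $(\Omega,\nu)$
by a factor $\lambda$ divides all perimeters by $\lambda$.

Let $|\nabla^ju|$ be the Euclidean norm of the array of all $n^j$ derivatives of
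order $j$, so that $|\nabla|\nabla^ju||\le|\nabla^{j+1}u|$. The space
$V^mX(\Omega,\nu)$ carries the norm
\[
\|u\|_{V^mX}=\sum_{j=0}^{m-1}\|\nabla^ju\|_1+\|\nabla^mu\|_X .
\]

Let $(\Omega,\nu)\in\C(I)$ and let $v\ge0$ be weakly differentiable. The coarea
formula $\int|\nabla v|\,d\nu=\int_0^\infty P_\nu(\{v>s\})\,ds$ gives
\begin{equation}\label{E:coarea}
\int_0^\infty I(\nu(\{v>s\}))\,ds\le\|\nabla v\|_1
\qquad\text{if }\nu(\{v>0\})\le1/2 .
\end{equation}
Applied to truncations, it shows that for $0<a<b\le1/2$ the product
$I(a)(v^*(a)-v^*(b))$ is at most the integral of $|\nabla v|$ over
$\{v^*(b)<v<v^*(a)\}$, a set of measure at most $b-a$. This yields the usual
P\'olya--Szeg\H o principle (cf.\ \cite{CPS}): if $|\nabla v|$ belongs to a
rearrangement-invariant space $Z$, then $g=-I\,(v^*)'\chi_{(0,1/2)}$ satisfies
\begin{equation}\label{E:PS}
\|g\|_Z\le\|\nabla v\|_Z,\qquad
v^*(t)=v^*(\delta)+\int_t^\delta\frac{g(s)}{I(s)}\,ds,
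\quad0<t<\delta\le\tfrac12 .
\end{equation}

We set $X_0=X$. For $j\ge1$, let $X_j$ be the smallest rearrangement-invariant
space into which $H^j_I$ maps $X$ boundedly; it is denoted by $X^r_{j,I}$ in
\cite{S}. The iteration principle of \cite[Section~5]{CPS} states that
$(X_j)_1=X_{j+1}$, up to equivalent norms.

\begin{theorem}[{\cite[Theorems 4.1, 4.2 and 5.1]{S}}]\label{T:S}
Let $I$ be admissible. The operator $H^m_I:X\to Y$ is compact if and only if
\begin{equation}\label{E:limit}
\lim_{a\to0_+}\sup_{\|f\|_X\le1}\|H^m_I(\chi_{(0,a)}f)\|_Y=0 .
\end{equation}
In that case $V^mX(\Omega,\nu)\to Y(\Omega,\nu)$ is compact for every
$(\Omega,\nu)\in\C(I)$. If $Y\ne L^\infty$ or $\int_0^1ds/I(s)=\infty$, then
\eqref{E:limit} is equivalent to $X_m\ac Y$.
\end{theorem}

The next lemma reduces uniform compactness to a question about convergence in
measure.

\begin{lemma}\label{T:measure}
Let $(\Omega,\nu)\in\C(I)$ and $\|w\|_{V^mX}\le2$.

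\textup{(a)} We have $\|\nabla w\|_{X_{m-1}}+\|w\|_{X_m}\le C$, where $C$ depends
only on $I$, $m$, $X$.

\textup{(b)} Assume \eqref{E:limit} and let $\varepsilon>0$. There is $\delta>0$,
depending only on $\varepsilon$, $I$, $m$, $X$, $Y$, such that
$\nu(\{|w|>\delta\})\le\delta$ implies $\|w\|_Y<\varepsilon$.
\end{lemma}

\begin{proof}
By \eqref{E:PS}, $v^*\le2\|v\|_1+H^1_Ig$. The iteration principle then gives
$\|v\|_{X_{j+1}}\le C(\|v\|_1+\|\nabla v\|_{X_j})$. Apply this to
$v=|\nabla^{m-1-j}w|$, $j=0,\dots,m-1$, to obtain (a).

If $Y\neq L^\infty$ or $\int_0^1ds/I(s)=\infty$, then (b) follows from (a), from
$X_m\ac Y$ and from $\|w\|_Y\le\delta\|1\|_Y+\|w\chi_{\{|w|>\delta\}}\|_Y$.

Let $Y=L^\infty$ and $\int_0^1ds/I(s)<\infty$. We claim that
\begin{equation}\label{E:tail}
\lim_{\delta\to0_+}\sup_{\|g\|_{X_{m-1}}\le1}
\int_0^\delta\frac{|g(s)|}{I(s)}\,ds=0 .
\end{equation}
For $m=1$ this is \eqref{E:limit}. For $m\ge2$ we argue as in \cite{S}. The norm
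$\|g\|_\Lambda=\int_0^1g^*(s)/I(s)\,ds$ defines a rearrangement-invariant space
$\Lambda\ne L^\infty$, and $\|H^m_If\|_\infty=\|H^{m-1}_If\|_\Lambda$.
Theorem~\ref{T:S} gives $X_{m-1}\ac\Lambda$, and \eqref{E:tail} follows. Now
$w^*(\delta)\le\delta$, so (b) is a consequence of (a), \eqref{E:tail} and
\eqref{E:PS} with $v=|w|$.
\end{proof}

\section{Dominated functions}\label{S:dominated}

For a function $f$ on a nonatomic probability space and for real $N\ge1$, put
\[
\Phi_f(N)=\inf\{N\|f_0\|_1+\sqrt N\|f_1\|_2:\ f=f_0+f_1\}.
\]
Thus $\Phi_f(N)=NK(f,N^{-1/2};L^1,L^2)$. This is a rearrangement-invariant norm
of $f$. Its connection with sums of independent random variables is well known
\cite{JS}. The function $\Phi_f(N)$ is nondecreasing in $N$, while $\Phi_f(N)/N$
is nonincreasing. By duality,
\begin{equation}\label{E:dual}
\Phi_f(N)=N\sup\left\{\int|f|g:\ 0\le g\le1,\ \|g\|_2^2\le1/N\right\}.
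\end{equation}
In particular,
\begin{equation}\label{E:Phi}
\Phi_1(N)=\sqrt N,\qquad
N\int_0^{1/N}f^*\le\Phi_f(N)\le\min\{N\|f\|_1,\sqrt N\|f\|_2\}.
\end{equation}
We write $\ell(t)=\log(e/t)$.

\begin{definition}\label{T:def}
Let $Z$ be a rearrangement-invariant space. An admissible function $I$ is
\emph{$Z$-dominated} if there is $C$ with the following property. For every
$t_0\in(0,1/2)$, some $f$ with $\|f\|_{Z(0,1)}\le C$ satisfies
\begin{equation}\label{E:dom}
I(t)\le t\,\Phi_f(\ell(t)),\qquad t\in[t_0,1/2].
\end{equation}
\end{definition}

For Lebesgue spaces this notion is explicit.

\begin{proposition}\label{T:explicit}
Let $I$ be admissible.

\textup{(a)} $I$ is $L^1$-dominated if and only if $I(t)\le Ct\ell(t)$ for some
$C$. This bound is necessary for $Z$-domination, whatever $Z$ is.

\textup{(b)} If $Z\hookrightarrow L^2$, then $I$ is $Z$-dominated if and only if
$I(t)\le Ct\sqrt{\ell(t)}$ for some $C$.

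\textup{(c)} If $1<p<2$, then $I$ is $L^p$-dominated if and only if
$\sum_{j\ge0}2^{-j}A_j^p<\infty$, where
$A_j=\sup\{I(t)/t:\ 2^j\le\ell(t)<2^{j+1}\}$.
\end{proposition}

\begin{proof}
Necessity in (a) and (b) follows from \eqref{E:Phi}. In (c) it follows from the
estimate $\sum_j2^{-j}\Phi_f(2^j)^p\le C\|f\|_p^p$, which is part of the identity
$(L^1,L^2)_{2/p',p}=L^p$, see \cite[Chapter~5]{BS}. For sufficiency use
\eqref{E:Phi} with $f=C\ell(t_0)\chi_{(0,1/\ell(t_0))}$ in (a), with $f=C$ in (b),
and with $f=4\sum_jA_j\chi_{(2^{-j-2},2^{-j-1})}$ in (c).
\end{proof}

The right-hand side of \eqref{E:dom} is a lower bound for the isoperimetric
function of a cube with a suitable anisotropic perimeter. Given a bounded $f\ge1$
on $(0,1)$, define a norm on $\R^n$ by
\[
\|v\|_{(f)}=\int_{(0,1)^n}\Big(\sum_{i=1}^nf(s_i)^2v_i^2\Big)^{1/2}ds .
\]

\begin{lemma}\label{T:cube}
There is an absolute constant $c_0>0$ such that every set $E\subseteq(0,1)^n$ of
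finite perimeter and of measure $t\in(0,1/2]$ satisfies
\[
\int_{(0,1)^n}\|D\chi_E\|_{(f)}\ge c_0\,t\,\Phi_f(\ell(t)).
\]
\end{lemma}

\begin{proof}
Put $N=\ell(t)$ and $\Phi=\Phi_f(N)$. We first show that
\begin{equation}\label{E:norm}
|v\cdot V|\le\frac{4N}{\Phi}\|v\|_{(f)}
\qquad\text{if }\max_i|V_i|\le1\text{ and }|V|^2\le N .
\end{equation}
Let $g$ be as in \eqref{E:dual}, let $s_1,\dots,s_n$ be independent and uniform in
$(0,1)$, and set $S=\sum_jg(s_j)^2V_j^2$. Then $\E S\le1$ and each term of $S$ is
at most $1$. The sum of the terms with $j\ne i$ is independent of $s_i$, and it
is at most $2$ with probability at least $1/2$. On that event $S\le3$. By the
Cauchy--Schwarz inequality,
\[
\frac12\int_0^1fg\;\sum_i|v_iV_i|
\le\E\Big[\chi_{\{S\le3\}}\sum_if(s_i)|v_i|\,g(s_i)|V_i|\Big]
\le\sqrt3\,\|v\|_{(f)} .
\]
The supremum over $g$ gives \eqref{E:norm}.

We continue by mass transportation. Let $T$ be the Brenier map from
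$t^{-1}\chi_E\,dy$ to the Lebesgue measure on the cube, and let
$T_\theta y=(1-\theta)y+\theta Ty$. We use two known facts. First,
$t^{-1}\int_E|Ty-y|^2dy\le2\log(1/t)$. This is Talagrand's inequality \cite{T},
which passes from the Gauss space to its $1$-Lipschitz image, the cube. Second,
for $\theta\in[0,1]$ the image of $\chi_E\,dy$ under $T_\theta$ has density at
most $t^\theta$. This follows from McCann's change of variables formula \cite{Mc}
and the concavity of $\log\det$.

By the first fact, $E'=\{y\in E:|Ty-y|^2\le8N\}$ has measure at least $3t/4$, and
\eqref{E:norm} applies to $V=(Ty-y)/3$ for $y\in E'$. Take
$\tau=\log2/\log(1/t)\le1$. By the second fact, the points of $E$ which $T_\tau$
maps into $E$ have measure at most $t/2$. Hence
\[
\int_{E'}|\chi_E(y)-\chi_E(T_\tau y)|\,dy\ge t/4 .
\]
For a smooth function $F$ on the cube, on the other hand,
\begin{align*}
\int_{E'}|F(y)-F(T_\tau y)|\,dy
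&\le\int_0^\tau\int_{E'}|\nabla F(T_\theta y)\cdot(Ty-y)|\,dy\,d\theta\\
&\le\frac{12\tau N}{\Phi}\int_{(0,1)^n}\|\nabla F\|_{(f)} .
\end{align*}
Let $F\to\chi_E$ strictly in $BV$. The right-hand side converges by Reshetnyak's
theorem \cite[Theorems 2.39 and 3.9]{AFP}. Since $\tau N\le2$, the lemma follows.
\end{proof}

\section{Main results}\label{S:main}

\begin{theorem}\label{T:main}
Let $I$ be admissible, let $m\in\N$ and let $X$, $Y$ be rearrangement-invariant
spaces. Consider the following conditions:

\medskip
\textup{(i)} $H^m_I:X(0,1)\to Y(0,1)$ is compact;

\textup{(ii)} $V^mX(\Omega,\nu)\to Y(\Omega,\nu)$ is compact for every
$(\Omega,\nu)\in\C(I)$;

\textup{(iii)} $\displaystyle\lim_{k\to\infty}\ \sup_{(\Omega,\nu)\in\C(I)}
e_k\big(V^mX(\Omega,\nu)\to Y(\Omega,\nu)\big)=0$.

\medskip\noindent
\textup{(a)} Conditions \textup{(i)} and \textup{(ii)} are equivalent.

\noindent
\textup{(b)} If $I$ is not $X_{m-1}$-dominated, then all three conditions are
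equivalent.

\noindent
\textup{(c)} Suppose that $m=1$ or $X\hookrightarrow L^2$. Then \textup{(iii)}
holds if and only if \textup{(i)} holds and $I$ is not $X_{m-1}$-dominated.
\end{theorem}

\begin{remarks}\label{T:remarks}
(i) If $X\hookrightarrow L^2$, then $X_{m-1}\hookrightarrow L^2$, because $H^1_I$
is bounded on $L^2$ by Hardy's inequality. Proposition~\ref{T:explicit} thus
yields the two criteria announced in the introduction.

(ii) The implication (i)$\Rightarrow$(ii) is Theorem~\ref{T:S}. Its converse is
elementary, and uses test functions of the kind employed in \cite{CPS,S}. The
substance of the theorem is in (b) and (c).

(iii) One case is not settled. If $m\ge2$, $X\not\hookrightarrow L^2$ and $I$ is
$X_{m-1}$-dominated, our examples disprove (iii) only when
$I(t)\le Ct\sqrt{\ell(t)}$.
\end{remarks}

The rest of the section contains the proof. We begin with a lemma which allows us
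to use the isoperimetric inequality at a single volume.

\begin{lemma}\label{T:group}
Let $(\Omega,\nu)\in\C(I)$, $\Gamma>0$ and $0<t\le\beta/4\le1/4$. Suppose that
nonnegative weakly differentiable functions $G_1,\dots,G_J$ satisfy
\[
\sum_jG_j\le1,\quad\sum_j\|G_j\|_1\ge\beta,\quad
\sum_j\|\nabla G_j\|_1\le\Gamma,\quad\nu(\{G_j>0\})\le t .
\]
Then $I(t)\le8t\Gamma/\beta$.
\end{lemma}

\begin{proof}
Put $E_{j,s}=\{G_j>s\}$, $s\in(0,1)$. If $\nu(A)\le t$, then
\[
\sum_j\int_0^1\nu(E_{j,s}\setminus A)\,ds\ge\beta-t\ge\frac\beta2
\ge\sum_j\int_0^1
\Big(\frac\beta{4J}+\frac\beta{4\Gamma}P_\nu(E_{j,s})\Big)ds .
\]
So one of these sets, say $E$, satisfies
$\nu(E\setminus A)\ge\frac\beta{4J}+\frac\beta{4\Gamma}P_\nu(E)$. Start with
$A=\emptyset$ and replace $A$ by $A\cup E$ until $\nu(A)\ge t$. This takes
finitely many steps, and in the end $\nu(A)\le2t\le1/2$. The perimeter is
subadditive, so $I(t)\le P_\nu(A)\le4\Gamma\nu(A)/\beta\le8t\Gamma/\beta$.
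\end{proof}

The next proposition replaces Rellich's theorem. Its proof turns a large
separated family into a partition of unity made of Riesz products. A similar
cancellation in the gradient of a product underlies the spherical cubes of
\cite{KORW}.

\begin{proposition}\label{T:rellich}
Suppose that $I$ is not $Z$-dominated, and let $\delta\in(0,1)$. There is
$M\in\N$ with the following property. If $(\Omega,\nu)\in\C(I)$, then among any
$M$ functions with $\|u\|_1\le1$ and $\|\nabla u\|_Z\le1$ there are two, $u$ and
$u'$, such that $\nu(\{|u-u'|>\delta\})\le\delta$.
\end{proposition}

\begin{proof}
Assume that there are arbitrarily large families, each on some member of $\C(I)$,
without such a pair. We show that $I$ is $Z$-dominated.

Put $K=4/\delta$ and $\bar u=\frac1{4K}\max\{-K,\min\{u,K\}\}$. Since
$\nu(\{|u|>K\})\le\delta/4$, distinct members of a family satisfy
\[
\|\bar u-\bar u'\|_2^2\ge\kappa:=\frac\delta2\Big(\frac\delta{4K}\Big)^2 .
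\]
Fix $t_0\in(0,\kappa/16)$. Let $N(t)=\lceil\frac4\kappa\log\frac4t\rceil$ and
$N_0=N(t_0)$.

The numbers $\Phi_{|\nabla u|}(N)$, $N=1,\dots,N_0$, are bounded in terms of $N_0$
and $Z$. By the pigeonhole principle we can pass to a subfamily, still as large
as we wish, on which each of them varies by at most $1$. Set
$f=1+|\nabla u_0|^*$ for a member $u_0$ of it. Then $\|f\|_Z\le1+\|1\|_Z$, and
$\Phi_{|\nabla u|}(N)\le2\Phi_f(N)$ for all members $u$ and all $N\le N_0$.

We next choose, one after another, differences $d_i=\bar u-\bar u'$ of distinct
members, $i=1,\dots,N_0$, such that
\begin{equation}\label{E:orth}
\Big|\int d_i\prod_{j\in S}d_j\,d\nu\Big|\le2^{-N_0}
\qquad\text{for all }S\subseteq\{1,\dots,i-1\}.
\end{equation}
The pigeonhole principle allows this if the family is large enough in terms of
$N_0$, because there are at most $2^{N_0}$ sets $S$ and
$|\int\bar u\prod_{j\in S}d_j\,d\nu|\le1$. We have $|d_i|\le1/2$ and
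$\|d_i\|_2^2\ge\kappa$. Since $|\nabla\bar u|\le|\nabla u|/16$, we also have
$\Phi_{|\nabla d_i|}(N)\le\Phi_f(N)$ for $N\le N_0$.

Let $t\in[t_0,\kappa/16]$ and $N=N(t)$. For $\epsilon\in\{-1,1\}^N$ define
\[
F_\epsilon=\prod_{i=1}^N(1+\epsilon_id_i),
\]
and let $\E$ denote the average over $\epsilon$. Then $\E F_\epsilon=1$
pointwise, and $\|F_\epsilon\|_1\le2$ by \eqref{E:orth}. For fixed $x$, the
weights $2^{-N}F_\epsilon(x)$ form a probability under which the $\epsilon_i$ are
independent. The variables $\epsilon_i/(1+\epsilon_id_i(x))$ then have mean zero
and are bounded by $2$. As
$\nabla F_\epsilon=F_\epsilon\sum_i\epsilon_i(1+\epsilon_id_i)^{-1}\nabla d_i$, we
obtain
\begin{equation}\label{E:grad}
\E\|\nabla F_\epsilon\|_1
\le2\int\Big(\sum_{i=1}^N|\nabla d_i|^2\Big)^{1/2}d\nu\le4\Phi_f(N).
\end{equation}
For the last step, split each $|\nabla d_i|=f_{i0}+f_{i1}$ as in the definition
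of $\Phi$, and bound the integral by
$\sum_i\|f_{i0}\|_1+(\sum_i\|f_{i1}\|_2^2)^{1/2}$. The same probability gives
\[
\E[F_\epsilon\log F_\epsilon]
=\sum_i\frac{(1+d_i)\log(1+d_i)+(1-d_i)\log(1-d_i)}2\ge\frac12\sum_id_i^2 .
\]
Put $A=e^{\kappa N/4}\ge4/t$. Since $\log F_\epsilon\le N/2$,
\[
\frac{\kappa N}2\le\E\int F_\epsilon\log F_\epsilon\,d\nu
\le\frac{\kappa N}4+\frac N2\,\E\int_{\{F_\epsilon>A\}}F_\epsilon\,d\nu ,
\]
so the last average is at least $\kappa/2$. The functions
$G_\epsilon=2^{-N}(F_\epsilon-A/2)_+$ therefore satisfy
$\sum G_\epsilon\le1$ and $\sum\|G_\epsilon\|_1\ge\kappa/4$. Moreover,
$\nu(\{G_\epsilon>0\})\le4/A\le t$. Lemma~\ref{T:group} and \eqref{E:grad} yield
\[
I(t)\le\frac{128}\kappa\,t\,\Phi_f(N(t))\le C\,t\,\Phi_f(\ell(t)),
\]
with $C$ independent of $t_0$. The same bound holds for $t\in[\kappa/16,1/2]$
after enlarging $C$, since $\Phi_f\ge1$. Hence $I$ is $Z$-dominated.
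\end{proof}

For the converse we realize the anisotropic cube of Lemma~\ref{T:cube} as a
weighted Euclidean domain. We use a tightly wound spiral, a device familiar from
Nash's work on isometric embeddings.

\begin{proposition}\label{T:spiral}
Suppose that $I$ is $X$-dominated. There is $C$ such that, for every $n$, some
member of $\C(I)$ carries functions $u_1,\dots,u_n$ with $\|u_i\|_{V^1X}\le C$
and $\|u_i-u_j\|_1=1/3$ for $i\ne j$.
\end{proposition}

\begin{proof}
Fix $n$. Sets of measure $t\le1/2$ in the cube $(0,1)^{3n}$ have relative
perimeter at least $c_nt^{1-1/(3n)}$. By Proposition~\ref{T:explicit}(a), there is
$t_0$ such that this is at least $I(t)$ for $t\le t_0$.

Take $f$ as in Definition~\ref{T:def} for this $t_0$. We may assume that
$f\in C^\infty[0,1]$, $f\ge1$ and $f'<0$, with $\|f\|_X$ still bounded
independently of $n$. Indeed, extend $2f^*$ by zero, average it against a narrow
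smooth kernel which samples only points to the right, and add $2-s$. The result
is at most $2f^*+2$, and it satisfies \eqref{E:dom} because $\Phi_f(N)$ is
continuous with respect to $f\in L^1$, uniformly for bounded $N$.

For $\lambda\ge1$ define on $(0,1)^3$ the map
\[
\Psi(y,s,z)=\frac1\lambda\left(\frac{\cos\lambda y}{f(s)},\
\frac{\sin\lambda y}{f(s)},\ \frac{\lambda y+z}{f(0)}\right).
\]
A point of the image determines $s$, $\lambda y+z$ and $\lambda y$ modulo $2\pi$,
so $\Psi$ is injective. It is a diffeomorphism onto its image, and
\[
|\partial_y\Psi|\le\sqrt2/f(s),\qquad
|\partial_s\Psi|+|\partial_z\Psi|\le C_f/\lambda .
\]
Let $\Omega_\lambda\subseteq\R^{3n}$ be the product of $n$ copies of the image,
and let $\nu$ be the image of the Lebesgue measure on $(0,1)^{3n}$. If
$P_\nu(E)<\infty$, the chain rule shows that the preimage $\tilde E$ of $E$
satisfies
\begin{equation}\label{E:chain}
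\int\big|\big(f(s_i)D_{y_i}\chi_{\tilde E}\big)_{i\le n}\big|\le\sqrt2P_\nu(E),
\qquad\int|D_{s,z}\chi_{\tilde E}|\le\frac{C_f}\lambda P_\nu(E).
\end{equation}
For $\lambda\ge C_f$ the relative perimeter of $\tilde E$ is thus at most
$3P_\nu(E)$. Hence $P_\nu(E)\ge I(\nu(E))/3$ if $\nu(E)\le t_0$.

We claim that, for large $\lambda$, every $E$ with $t=\nu(E)\in[t_0,1/2]$
satisfies $P_\nu(E)\ge\frac{c_0}2t\Phi_f(\ell(t))$. Otherwise there are sets
violating this along a sequence $\lambda\to\infty$. Their preimages have bounded
perimeters, so a subsequence converges in $L^1$. By the second inequality in
\eqref{E:chain}, the limit has the form $\{y\in E_0\}$, where
$E_0\subseteq(0,1)^n$ has some measure $t\in[t_0,1/2]$. By the first inequality
and lower semicontinuity,
\[
\int\|D\chi_{E_0}\|_{(f)}\le\frac{c_0}{\sqrt2}\,t\,\Phi_f(\ell(t)),
\]
which contradicts Lemma~\ref{T:cube}.

Thus $(\Omega_\lambda,\nu)\in\C(cI)$ for large $\lambda$, with an absolute $c>0$.
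Let $u_i=y_i$. The function $\lambda y_i$ is a branch of a polar angle at radius
$1/(\lambda f(s_i))$, so $|\nabla u_i|=f(s_i)$ and $\|\nabla u_i\|_X=\|f\|_X$. The
$u_i$ are independent and uniform in $(0,1)$, whence $\|u_i-u_j\|_1=1/3$. A
dilation by the factor $c$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a) We only have to prove (ii)$\Rightarrow$(i). Put $\xi(t)=\int_t^1ds/I(s)$, let
$\Omega=\xi((0,1))\subseteq\R$, and let $\nu$ be the image of the Lebesgue measure
under $\xi$. Its density at $\xi(t)$ is $I(t)$.

Let $\nu(E)=t\in(0,1/2]$. Then $\partial^ME$ contains a point $\xi(s)$ with
$t\le s<1$. Indeed, otherwise $\chi_E$ is a.e.\ constant on $\xi((t,1))$. Then $E$
coincides a.e.\ with $\xi((0,t))$ or with $\xi((t,1))$, and so
$\xi(t)\in\partial^ME$. Consequently $(\Omega,\nu)\in\C(I)$.

The $j$-th derivative of $u_f=(H^m_If)\circ\xi^{-1}$ is
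$(H^{m-j}_If)\circ\xi^{-1}$, where $H^0_If=|f|$. As $H^1_I$ is bounded on $L^1$,
we have $\|u_f\|_{V^mX}\le C\|f\|_X$. Composition with $\xi^{-1}$ is an isometry
of $Y(0,1)$ onto $Y(\Omega,\nu)$. So (ii) implies (i).

(b) Clearly (iii) implies (ii). Assume (i) and let $\varepsilon>0$. By
Lemma~\ref{T:measure}(a), Proposition~\ref{T:rellich} with $Z=X_{m-1}$ applies to
a fixed multiple of the unit ball of $V^mX(\Omega,\nu)$. Together with
Lemma~\ref{T:measure}(b), it bounds the cardinality of any subset of this ball
which is $\varepsilon$-separated in $Y$, independently of $(\Omega,\nu)$. A
maximal such subset is an $\varepsilon$-net, so (iii) holds.

(c) It remains to show that (iii) fails if $I$ is $X_{m-1}$-dominated. For $m=1$
this follows from Proposition~\ref{T:spiral} and $Y\hookrightarrow L^1$. If
$X\hookrightarrow L^2$, then $I(t)\le Ct\sqrt{\ell(t)}$ by
Remarks~\ref{T:remarks}(i). By the Gaussian isoperimetric inequality \cite{Bor},
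a fixed dilate of the $n$-dimensional Gauss space belongs to $\C(I)$ for every
$n$. Its $n$ coordinate functions are bounded in $V^mX$ and separated in $L^1$,
with constants independent of $n$.
\end{proof}

\section{Entropy numbers on Maz'ya classes}\label{S:mazya}

Let $n\ge2$, $\alpha\in[1-\frac1n,1)$ and $\sigma=1-\alpha$. For $\kappa>0$, let
$\J_\alpha(\kappa)$ consist of the bounded domains in $\R^n$ of volume $1$ which,
with the Lebesgue measure, belong to $\C(\kappa t^\alpha)$. The union of these
families is the Maz'ya class $\J_\alpha$. Given $m$, $X$ and $Y$, put
\[
\varrho(t)=t^{m\sigma}\varphi_Y(t)/\varphi_X(t).
\]

\begin{theorem}\label{T:rate}
\textup{(a)} Suppose that $\varrho(t)\,\ell(t)^{4m}$ is bounded on $(0,1]$. Then
every $n$-dimensional $(\Omega,\nu)\in\C(\kappa t^\alpha)$ satisfies
\[
e_k\big(V^mX(\Omega,\nu)\to Y(\Omega,\nu)\big)\le Ck^{-m(1-\alpha)},
\qquad k\in\N,
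\]
where $C$ depends only on $n$, $m$, $\alpha$, $\kappa$, $X$ and $Y$.

\textup{(b)} There is $\kappa_0=\kappa_0(n,\alpha)>0$ such that, for
$\kappa\le\kappa_0$ and for all $m$, $X$ and $Y$,
\[
\sup_{\Omega\in\J_\alpha(\kappa)}e_k\big(V^mX(\Omega)\to Y(\Omega)\big)
\ge c\big(k^{-m(1-\alpha)}+\varrho(2^{-k})\big),\qquad k\in\N,
\]
with $c>0$ independent of $k$.
\end{theorem}

By (b), the estimate in (a) can hold only if $\varrho(t)\,\ell(t)^{m\sigma}$ is
bounded. So a logarithmic margin is necessary. We do not claim that the exponent
$4m$ is the best one.

In the proof of (a) we may assume $\kappa=1$, after a dilation. In the next two
lemmas $(\Omega,\nu)\in\C(t^\alpha)$, and $C$, $c$ depend only on $\sigma$. By
\eqref{E:coarea},
\begin{equation}\label{E:FK}
\|w\|_1\le a^\sigma\|\nabla w\|_1\qquad\text{if }\nu(\{w\ne0\})\le a\le1/2 .
\end{equation}

The first lemma is our substitute for a decomposition of $\Omega$ into cubes. The
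partition depends on the given functions, but the constant does not depend on how
many there are. The growth of balls in an auxiliary metric is also used, for
eigenvalue bounds, in \cite{KLPT}. The selection of centres at the end of the
proof is borrowed from \cite{CGTS}.

\begin{lemma}\label{T:quant}
Let $w_1,\dots,w_M\in V^1L^1(\Omega,\nu)$ and $a\in(0,1/2]$. There are a
partition of $\Omega$ into sets of measure at least $a$, and functions
$h_1,\dots,h_M$ constant on each of these sets, such that
\[
\sum_j\|w_j-h_j\|_1\le Ca^\sigma\sum_j\|\nabla w_j\|_1 .
\]
\end{lemma}

\begin{proof}
Put $g=\sum_j|\nabla w_j|$ and $G=\|g\|_1$. We may assume that $G>0$ and, by
truncation, that $U=(w_1,\dots,w_M)$ is bounded. Equip $\R^M$ with the $\ell^1$
norm $|\cdot|$, and let $\mu$ be the image of $\nu$ under $U$. Let $r_a(z)$ be the
least radius of a closed ball about $z$ of $\mu$-measure at least $a$. The
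function $r_a$ is $1$-Lipschitz, and the open ball $B(z,r_a(z))$ has measure at
most $a$. Applying \eqref{E:FK} to $(r-|U-z|)_+$, we get
\begin{equation}\label{E:tent}
\int(r-|y-z|)_+\,d\mu(y)\le a^\sigma\int_{\{|U-z|<r\}}g\,d\nu,
\qquad r\le r_a(z).
\end{equation}
We claim that $R(a):=\int r_a\,d\mu\le Ca^\sigma G$.

Let $\theta\in(0,1)$ and take $r=r_a(z)/2$. The left-hand side of \eqref{E:tent}
is then at least $\theta a\,(r_a(z)/2-r_{\theta a}(z))$. If $|y-z|<r_a(z)/2$, the
Lipschitz property gives $r_a(z)/2<r_a(y)$. For fixed $y$, such points $z$
therefore lie in $B(y,r_a(y))$ and have measure at most $a$. Integrating
\eqref{E:tent} with respect to $\mu(dz)$, we obtain
\begin{equation}\label{E:rec}
R(a)\le2R(\theta a)+2\theta^{-1}a^\sigma G .
\end{equation}

To iterate this we need a rough bound for $R$. Fix $r>0$ and integrate
\eqref{E:tent} over $\{z:r_a(z)\ge r\}$ with respect to the Lebesgue measure. This
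set contains $B(y,r)$ whenever $r_a(y)\ge2r$, and the mean of $r-|y-z|$ over that
ball is $r/(M+1)$. Hence $\mu(\{r_a\ge2r\})\le(M+1)a^\sigma G/r$. Take
$r=a^{\sigma/2}$. As $r_a$ is bounded on the support of $\mu$ by the diameter of
that support, we get $R(a)=O(a^{\sigma/2})$ for $a\to0_+$, with a constant
depending on $U$. Now choose $\theta$ with $\theta^{\sigma/2}=1/4$. Then
$2^jR(\theta^ja)\to0$, and iteration of \eqref{E:rec} proves the claim.

Put $\rho=r_a+a^\sigma G$. We choose centres $z_1,z_2,\dots$ as follows. Call $y$
\emph{served} if $|y-z_i|\le4\rho(y)$ for a centre $z_i$ already chosen. While
there are unserved points, take as the next centre one of them at which $\rho$ is
at most twice its infimum over all of them. For $i<j$ we have
$|z_i-z_j|>4\rho(z_j)\ge2\rho(z_i)$. So the balls $B(z_i,\rho(z_i))$ are disjoint,
and the points of each are closer to its own centre than to any other. These balls
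have measure at least $a$, so the process stops.

Let $h(x)=(h_1(x),\dots,h_M(x))$ be the first centre nearest to $U(x)$. The level
sets of $h$ have measure at least $a$, and
$\int|U-h|\,d\nu\le4\int\rho\,d\mu\le Ca^\sigma G$.
\end{proof}

For $\eta\in(0,1]$, let $\mathcal G_\eta$ be the set of all $w$ with
$\nu(\{w\ne0\})\le\eta$, $\|\nabla w\|_1\le1$ and $\|w\|_1\le\eta^\sigma$. By
\eqref{E:FK}, the last condition is automatic if $\eta\le1/2$.

\begin{lemma}\label{T:sparse}
For $s\ge1$, the set $\mathcal G_\eta$ can be split into at most
$\exp(Cs\,\ell(\eta))$ sets of $L^1$-diameter at most $4(\eta/s)^\sigma$.
\end{lemma}

\begin{proof}
Put $d_j=2(2^{-j}\eta)^\sigma$. The diameter of $\mathcal G_\eta$ is at most
$d_0$. It suffices to show that a subset $\mathcal A$ of diameter at most $d_j$
can be split into $\exp(C2^j\ell(\eta))$ sets of diameter at most $d=d_{j+1}$; we
then apply this for $j<\lfloor\log_2s\rfloor$.

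Fix $w_0\in\mathcal A$ and let $w_1,\dots,w_M\in\mathcal A-w_0$ be
$d/2$-separated. We have $\nu(\{w_i\ne0\})\le2\eta$, $\|w_i\|_1\le2d$ and
$\|\nabla w_i\|_1\le2$. Apply Lemma~\ref{T:quant} with $a=c2^{-j}\eta$, where $c$
is so small that $\sum_i\|w_i-h_i\|_1\le Md/16$. Then $\|w_i-h_i\|_1\le d/8$ for
at least $M/2$ indices. The corresponding $h_i$ are $d/4$-separated and have norm
at most $3d$.

We may take for $h_i$ on each cell a median of $w_i$, choosing $0$ whenever
possible, since medians minimize the $L^1$-distance. Then $h_i\ne0$ only on cells
at least half of which lies in $\{w_i\ne0\}$. There are at most
$q=4\eta/a=4\cdot2^j/c$ such cells, out of at most $1/a$. So there are at most
$(e/\eta)^q$ possible supports. By comparison of volumes, each of them carries at
most $25^q$ of our separated functions. Thus $M\le2(25e/\eta)^q$. The balls of
radius $d/2$ about a maximal separated set cover $\mathcal A-w_0$.
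\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
(a) Let first $m=1$, and let $B$ be the unit ball of $V^1X$. As in \cite{BiS}, we
distribute a budget $k>0$ among the scales; we put $s_i=k(i+1)^{-3}$.

We construct numbers $\lambda_i$ and successively finer partitions
$\mathcal P_i$ of $B$. To each class of $\mathcal P_i$ we attach a function $v_i$
such that
\begin{equation}\label{E:inv}
\|\nabla v_i\|_X\le i,\qquad\nu(\{|u-v_i|>\lambda_i\})\le2^{-i}
\quad\text{for all $u$ in the class}.
\end{equation}
Start with $\mathcal P_0=\{B\}$, $v_0=0$ and $\lambda_0=0$. Given a class of
$\mathcal P_i$ and $u$ in it, set
\[
w_u=\operatorname{sgn}(u-v_i)\,(|u-v_i|-\lambda_i)_+ .
\]
By \eqref{E:holder} and \eqref{E:inv}, $w_u/\Gamma_i\in\mathcal G_{2^{-i}}$, where
\[
\Gamma_i=\max\{1,\varphi_X(1)\}\,(i+1)2^{-i}/\varphi_X(2^{-i}).
\]

If $s_i\ge1$, split the class by applying Lemma~\ref{T:sparse} with $s=s_i$ to
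the functions $w_u/\Gamma_i$. In each new class pick a member $u_0$ and put
$v_{i+1}=v_i+w_{u_0}$. At almost every point $\nabla v_{i+1}$ equals $\nabla v_i$
or $\nabla u_0$, so $\|\nabla v_{i+1}\|_X\le i+1$. If $s_i<1$, keep the class and
put $v_{i+1}=v_i$.

In both cases $|u-v_{i+1}|\le\lambda_i+|h|$, where $h=w_u-w_{u_0}$ or $h=w_u$, and
$\|h\|_1\le4\Gamma_i(2^{-i}/s_i)^\sigma$. By Chebyshev's inequality, \eqref{E:inv}
holds at the next stage with
\[
\lambda_{i+1}=\lambda_i+\mu_i,\qquad\mu_i=2^{i+3}\Gamma_i(2^{-i}/s_i)^\sigma .
\]

The partitions and the functions $v_i$ stop changing once $s_i<1$. The final
number of classes is at most $\exp(C\sum_is_i(i+1))\le e^{Ck}$. Let $v$ be the
final function attached to the class of $u$. Since
$\nu(\{v_{l+1}\ne v_l\})\le2^{-l}$, we have $\nu(\{v\ne v_i\})\le2^{1-i}$. Hence
$(u-v)^*(3\cdot2^{-i})\le\lambda_i$ for $i\ge2$, and so
$(u-v)^*\le\sum_i\mu_i\chi_{(0,3\cdot2^{-i})}$. It follows that
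\[
\|u-v\|_Y\le3\sum_i\mu_i\varphi_Y(2^{-i})
\le Ck^{-\sigma}\sum_i(i+1)^{1+3\sigma}\varrho(2^{-i})\le Ck^{-\sigma},
\]
because $\sigma\le1/2$. For $k<1$ we have $v=0$, so $B$ is bounded in $Y$. This
proves (a) for $m=1$.

Let $m\ge2$. Put $Z_0=X$ and $Z_m=Y$. For $0<j<m$, let $Z_j$ be the Marcinkiewicz
space with the quasiconcave fundamental function
$\varphi_X^{1-j/m}\varphi_Y^{j/m}$. Then
$t^\sigma\varphi_{Z_{j+1}}(t)/\varphi_{Z_j}(t)=\varrho(t)^{1/m}$. The first-order
result thus applies to each pair $(Z_j,Z_{j+1})$, and also to $(L^1,L^1)$. Use the
former for the finitely many derivatives of order $m-j-1$, and the latter for
those of lower order. This gives
\[
e_k(V^{m-j}Z_j\to V^{m-j-1}Z_{j+1})\le Ck^{-\sigma},\qquad j=0,\dots,m-1,
\]
where $V^0Y=Y$. Multiplicativity of the entropy numbers completes the proof of
(a).

(b) Given $N_0\in\N$, put $L=\lceil N_0^\sigma\rceil$, $h=1/L$ and
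$M=\lceil N_0/L^n\rceil$. Since $n\sigma\le1$, the number $N=L^nM$ satisfies
$N_0\le N\le CN_0$. Divide $Q=(0,1)^n$ into $L^n$ cells of side $h$. In each cell,
cut the concentric cube of side $h/2$ into $M$ equal boxes by hyperplanes
$x_2=\mathrm{const}$. We call these boxes \emph{teeth}. The \emph{mouth} of a
tooth is its open face on which $x_1$ is smallest. Let $\Omega$ be $Q$ with the
boundaries of all $N$ teeth removed, except for their mouths. It is a domain of
volume $1$, and each tooth $T$ has volume $|T|=2^{-n}/N$.

We check the isoperimetric inequality. Let $u\in W^{1,1}(\Omega)$. The part of a
cell outside its teeth is a scaled copy of one connected Lipschitz domain. Extend
$u$ from it to the whole cell, subtracting the mean first and adding it back
afterwards. This gives $\tilde u\in W^{1,1}(Q)$, equal to $u$ outside the teeth,
with $\|\nabla\tilde u\|_1\le C\|\nabla u\|_1$. On a tooth $T$, the function
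$w=u-\tilde u$ has zero trace on the mouth. Map $T$ affinely onto the unit cube
and apply the Sobolev inequality, noting that $1/\alpha\le n/(n-1)$. We get
\[
\|w\|_{L^{1/\alpha}(T)}\le Ch|T|^{-\sigma}\|\nabla w\|_{L^1(T)}
\le C\|\nabla w\|_{L^1(T)} .
\]
Summing over the teeth and using the Sobolev inequality for $\tilde u$ on $Q$, we
obtain $\inf_{b\in\R}\|u-b\|_{1/\alpha}\le C\|\nabla u\|_1$, with $C=C(n,\alpha)$.
By approximation this extends to characteristic functions of sets of finite
perimeter. Thus $\Omega\in\J_\alpha(\kappa_0)$ with $\kappa_0$ independent of
$N_0$.

Fix a smooth $\phi:\R\to[0,1]$ which vanishes near $0$ and equals $1$ on
$[1/4,\infty)$. For a tooth $T$ with mouth in $\{x_1=b\}$, set
$u_T=h^m\phi((x_1-b)/h)\chi_T$. This function is smooth in $\Omega$, it equals
$h^m$ on half of $T$, and $|\nabla^ju_T|\le C\chi_T$ for $j\le m$.

The sums $\sum_T\pm u_T$ are bounded in $V^mX$. By the Gilbert--Varshamov bound
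there are $2^{cN}$ of them which pairwise differ in at least $N/4$ signs. They
are $ch^m$-separated in $L^1$, and hence, with another constant, in $Y$. Taking
for $N_0$ a large multiple of $k$ gives the lower bound $ck^{-m\sigma}$.

Finally, the $N$ functions $u_T/\varphi_X(1/N)$ are bounded in $V^mX$ and
$c\varrho(1/N)$-separated in $Y$. Taking $N_0=2^k$ gives the lower bound
$c\varrho(2^{-k})$.
\end{proof}

\section{Examples}\label{S:examples}

We first consider isoperimetric functions close to the Gaussian one. For
$\beta>0$, the function $I_\beta(t)=t(\beta+\log\frac1t)^\beta$ is admissible and
equivalent to $t\ell(t)^\beta$.

\begin{theorem}\label{T:lebesgue}
Let $\beta>0$ and $1\le p<\infty$. The embedding $V^1L^p\to L^p$ is compact on
every member of $\C(I_\beta)$. It is uniformly compact on $\C(I_\beta)$ if and
only if
\[
\begin{cases}
\beta>1&\text{for }p=1,\\
\beta\ge1/p&\text{for }1<p<2,\\
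\beta>1/2&\text{for }p\ge2 .
\end{cases}
\]
For $p\ge2$ the same is true of $V^mL^p\to L^p$, for every $m\in\N$.
\end{theorem}

\begin{proof}
Since $t/I_\beta(t)\to0$, Hardy's inequality gives \eqref{E:limit} with
$X=Y=L^p$ for every $m$. Apply Theorem~\ref{T:main} and
Proposition~\ref{T:explicit}, noting that $A_j\approx2^{j\beta}$.
\end{proof}

We close with Lorentz spaces on Maz'ya classes. By
\cite[Theorems 6.2 and 7.8]{S}, the embedding below is compact for all
$\Omega\in\J_\alpha$ precisely when $\frac1p-\frac1q<m(1-\alpha)$. The next
theorem therefore covers the whole compact range.

\begin{theorem}\label{T:lorentz}
Let $n\ge2$, $m\in\N$, $\alpha\in[1-\frac1n,1)$ and
$0<\kappa\le\kappa_0(n,\alpha)$. Let $L^{p,r}$ and $L^{q,s}$ be Lorentz spaces
whose norms are equivalent to rearrangement-invariant norms; this includes $L^p$
and $L^q$ with $1\le p,q\le\infty$. If $\frac1p-\frac1q<m(1-\alpha)$, then
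\[
\sup_{\Omega\in\J_\alpha(\kappa)}
e_k\big(V^mL^{p,r}(\Omega)\to L^{q,s}(\Omega)\big)\approx k^{-m(1-\alpha)},
\qquad k\in\N .
\]
\end{theorem}

\begin{proof}
Here $\varrho(t)\approx t^{m(1-\alpha)+1/q-1/p}$ is a positive power of $t$, so
both parts of Theorem~\ref{T:rate} apply.
\end{proof}

\end{document}
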